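\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\BB}{\dot{B}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathfrak{Y}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Ericksen--Leslie system with bounded density]
{A short proof of global solvability for the inhomogeneous Ericksen--Leslie system with bounded density}
\author{Claude}
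\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Anna proved that the simplified Ericksen--Leslie system has a global solution when the initial
density is close to one in $L^\infty$, and the initial velocity and director gradient are small in a
critical Besov space. He also proved uniqueness for slightly smoother data. We obtain both results
from a single contraction argument. Its main ingredient is an identity that puts the difference of two
inertial terms in space-time divergence form. The proof needs no approximation of the data, no
compactness and no Lagrangian form of the system. It also gives uniqueness in De Anna's
time-weighted class without the additional regularity.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent
The hydrodynamics of nematic liquid crystals goes back to Ericksen \cite{Er} and Leslie \cite{Le}.
In their theory the fluid carries a field of unit vectors, the director, which is moved by the flow and
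exerts a stress on it. We consider Lin's simplified model \cite{Lin} with a variable density $\rho>0$,
in the form studied by De Anna \cite{DA}. With $a=1/\rho-1$ and all physical constants equal to one,
it reads
\begin{equation}\label{EL}
\begin{cases}
\partial_t a+\Div(au)=0,\\
\partial_t u+u\cdot\nabla u+(1+a)(\nabla\Pi-\Delta u)=-S(d),\\
\partial_t d+u\cdot\nabla d-\Delta d=|\nabla d|^2d,\\
\Div u=0,\qquad |d|=1,\\
(a,u,d)_{|t=0}=(a_0,u_0,d_0),
\end{cases}
\qquad\text{on }\RR_+\times\RR^N,\quad N\ge2.
\end{equation}
Here $u$ is the velocity, $\Pi$ the pressure and $d$ the director. The elastic force is
$S(d)=\Div(\nabla d\odot\nabla d)$, with components $\partial_j(\partial_i d\cdot\partial_j d)$.
Repeated indices are summed. The density is only bounded, so it may jump across an interface.

\subsubsection*{Earlier work}
For constant density, Lin and Liu \cite{LL} treated a Ginzburg--Landau relaxation of \eqref{EL}.
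Lin, Lin and Wang \cite{LLW} constructed global weak solutions in two dimensions, and Wang \cite{Wa}
solved the system for small data in $BMO^{-1}\times BMO$.

For constant $d$, system \eqref{EL} is the inhomogeneous Navier--Stokes system. Huang, Paicu and
Zhang \cite{HPZ} solved it for bounded density and critical Besov velocity, using maximal regularity
with weights in time; see \cite{DZ} for the half-space. De Anna \cite{DA} extended their theory to
\eqref{EL}. He first solves a regularized problem and then passes to the limit by compactness. For
uniqueness he assumes extra regularity and compares two solutions in Lagrangian coordinates,
following Danchin and Mucha \cite{DM}.

Later work on the Navier--Stokes case in dimensions two and three proves uniqueness in Eulerian
variables, by measuring the difference of the densities in a negative Sobolev norm. We mention
Danchin and Wang \cite{DW}, Crin-Barat, \v{S}kondri\'c and Violini \cite{CSV}, and Hao, Shao, Wei
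and Zhang \cite{HSWZ}, who dispense with the condition $\nabla u\in L^1_tL^\infty_x$. The work
closest to ours is that of Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ}, on small data in
$\BB^{3/p-1}_{p,\infty}(\RR^3)$. This line of argument involves bounds on
$\nabla(\partial_tu+u\cdot\nabla u)$, which come from differentiating the momentum equation along the
flow. The proof below avoids that step as well.

\medskip
\noindent
Throughout, $1<p<N$ and $1<r<\infty$. We write $U=(u,\nabla d)$ and
$\BB_\ee=\BB^{N/p-1+\ee}_{p,r}(\RR^N)$. The data satisfy
\begin{equation}\label{data}
\Div u_0=0,\qquad |d_0|=1,\qquad
\eta:=\|a_0\|_{L^\infty}+\|U_0\|_{\BB_0}\le c_0 .
\end{equation}

\begin{definition}
A weak solution of \eqref{EL} is a quadruple $(a,u,d,\nabla\Pi)$ with the following properties.
The function $a$ is bounded and $|d|=1$ almost everywhere. The functions $u$, $\nabla^2u$,
$\nabla\Pi$, $u\cdot\nabla u$, $u\cdot\nabla d$ and $|\nabla d|^2$ are locally integrable on
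$[0,\infty)\times\RR^N$. The equations and the initial conditions hold against test functions in
$C_c^\infty([0,\infty)\times\RR^N)$.
\end{definition}

\subsubsection*{The functional framework}
One family of norms suffices. For $\sigma\in\RR$ and $1\le m,q\le\infty$, let $K^\sigma_{m,q}$ be the
space with norm
\[
\|f\|_{\sigma;m,q}=\Big\|\,t^{\frac12(\sigma-\frac Nq)}\|f(t)\|_{L^q}\Big\|_{L^m((0,T),\,\mathrm dt/t)} .
\]
We take $T=\infty$ unless an interval is specified. If $\sigma=N/q+2/m$, then
$K^\sigma_{m,q}=L^m_tL^q_x$. We call $(\ee,k,m,q)$ \emph{admissible} if
\[
0\le\ee\le1,\qquad k\in\{0,1,2\},\qquad r\le m\le\infty,\qquad p\le q\le\infty,\qquad
\frac Nq<\min\{k+1,2\}-\ee,
\]
and if $m,q<\infty$ when $k=2$.

\begin{theorem}\label{Th1}
Let $\Lambda$ be a finite set of admissible quadruples. There are $c_0,C>0$, depending only on
$N,p,r,\Lambda$, such that under \eqref{data} system \eqref{EL} has a global weak solution with
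$\|a\|_{L^\infty}\le\|a_0\|_{L^\infty}$ and
\begin{equation}\label{main}
\|\nabla^kU\|_{k+1-\ee;m,q}\le C\|U_0\|_{\BB_\ee}
\end{equation}
for every $(\ee,k,m,q)\in\Lambda$ such that $U_0\in\BB_\ee$. When $k=2$, the functions $\partial_tU$
and $\nabla\Pi$ obey the same bound as $\nabla^2U$.
\end{theorem}

\subsubsection*{Uniqueness}
Fix an exponent $\ell$ with
\begin{equation}\label{ell}
p\le\ell<N,\qquad \frac N\ell<\min\Big\{2,\,3-\frac2r\Big\}.
\end{equation}
Every $\ell<N$ close enough to $N$ qualifies.

\begin{theorem}\label{Th2}
If $c_0$ is small enough, depending also on $\ell$, then the solution of Theorem \ref{Th1} is the
unique weak solution such that
\begin{equation}\label{class}
|\nabla^2U|+|U||\nabla U|+|\nabla\Pi|\in K^3_{r,\ell}\quad\text{on every bounded interval }(0,T).
\end{equation}
\end{theorem}

\subsubsection*{De Anna's spaces}
The main results of \cite{DA} are Theorems 1.4, 1.6, 1.8 and 1.9 of the preprint version. They use
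the four spaces below, each normed by the sum of the norms listed.

\smallskip\noindent
(a) For $r<2$ and $p\le q_*:=Nr/(3r-2)$, the space $\X_r$ requires
\[
\nabla d\in L^{3r}_tL_x^{\frac{3Nr}{3r-2}},\quad
U\in L^{2r}_tL_x^{\frac{Nr}{r-1}},\quad
\nabla U\in L^{2r}_tL_x^{\frac{Nr}{2r-1}}\cap L^r_tL_x^{\frac{Nr}{2r-2}},\quad
(\nabla^2U,\nabla\Pi)\in L^r_tL_x^{q_*}.
\]
(b) Let in addition $0<\ee\le1$ and $r<2/(2-\ee)$, and put $q_\ee=Nr/((3-\ee)r-2)$. The space
$\X^\ee_r$ requires
\[
\nabla d\in L^{3r}_tL_x^{3q_\ee},\quad
\nabla U\in L_t^{\frac2{2-\ee}}L_x^\infty\cap L^{2r}_tL_x^{\frac{Nr}{(2-\ee)r-1}},\quad
(\nabla^2U,\nabla\Pi)\in L^r_tL_x^{q_\ee}.
\]
(c) For any $p$ and $r$, let $\max\{p,Nr/(2r-1)\}<p_1<N$, $Nr/(r-1)<p_3\le\infty$, $p_3\ge2p$ and
$1/p_2=1/p_1-1/p_3$. The space $\Y_r$ requires, for $m=2r$ and $m=\infty$,
\[
U\in K^1_{m,p_3},\quad \nabla d\in K^1_{m,3p_1},\quad
\nabla U\in K^2_{m,p_2}\cap K^2_{m,p_3/2},\quad
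(\nabla^2U,\nabla\Pi)\in K^3_{r,p_1}\cap K^3_{2r,p_1}.
\]
(d) Let $0<\ee\le\min\{1/r,1-1/r,N/p-1\}$, $N<q_1<N/(1-\ee)$, $N/q_3<1-\ee-1/r$ and
$1/q_2=1/q_1-1/q_3$. The space $\Y_r^\ee$ requires, for $m=2r$ and $m=\infty$,
\[
U\in K^{1-\ee}_{m,q_3},\quad \nabla d\in K^{1-\ee}_{m,3q_1},\quad
\nabla U\in K^{2-\ee}_{m,q_2},\quad (\nabla^2U,\nabla\Pi)\in K^{3-\ee}_{2r,q_1}.
\]

\begin{cor}\label{Cor}
Fix the exponents and assume \eqref{data} with $c_0$ small. The solution of Theorem \ref{Th1} has the
following properties in the respective cases.
\begin{enumerate}
\item[(a)] $\|(U,\nabla\Pi)\|_{\X_r}+\|U\|_{L^2_tL^\infty_x}\le C\eta$.
\item[(b)] If $U_0\in\BB_\ee$, then
$\|(U,\nabla\Pi)\|_{\X_r^\ee}\le C(\|U_0\|_{\BB_\ee}+\|\nabla d_0\|_{\BB_{\ee/3}})$, and the solution
is unique in $\X_r\cap\X_r^\ee$.
\item[(c)] $\|(U,\nabla\Pi)\|_{\Y_r}\le C\eta$, and the solution is unique in $\Y_r$.
\item[(d)] If $U_0\in\BB_\ee$, then $\|(U,\nabla\Pi)\|_{\Y^\ee_r}\le C\|U_0\|_{\BB_\ee}$.
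\end{enumerate}
\end{cor}

\noindent
In \cite{DA} the uniqueness in (c) is obtained only in $\Y_r\cap\Y_r^\ee$, for $U_0\in\BB_\ee$. Two
indices above differ from that preprint: it has $2\ee/3$ in place of $\ee/3$ in (b), and it does not
impose $p_3\ge2p$ on the auxiliary exponent in (c). Remark \ref{Rem} shows that both corrections are
necessary.

\subsubsection*{The method}
We iterate Duhamel's formula. The iterates stay bounded in a strong norm and contract in a weak one,
as in Kato's treatment of quasilinear equations \cite{Ka}. The only delicate term contains the
difference $\delta\rho$ of two densities, transported by velocities $v_1$ and $v_2$. Put
$\delta v=v_1-v_2$ and $D=\partial_t+v_2\cdot\nabla$. We write $\delta\rho=\Div\xi$ for a suitable
field $\xi$ and prove that
\begin{equation}\label{key}
\delta\rho\,Dv_2+\rho_1\,\delta v\cdot\nabla v_2=\partial_j(\xi^jDv_2)-D(\xi\cdot\nabla v_2).
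\end{equation}
The heat kernel absorbs the outer derivatives on the right, so $\nabla Dv_2$ never has to be
estimated. The same contraction estimate then gives existence and uniqueness.

Several ingredients are borrowed. The field $\xi$ is a version of the Lagrangian displacement of
hydrodynamic stability theory \cite{FR}. Testing $\delta\rho$ against transported functions, and
tolerating a slow growth of the flow gradient near $t=0$, are ideas of \cite{HSWZ,HSWZZ}. Letting a
time derivative act on the Duhamel integral corresponds to the use of $\PP(\rho\,\delta u)$ in
\cite{HSWZZ}. Weighted maximal regularity is due to Pr\"uss and Simonett \cite{PS}, and weighted heat
estimates like Lemma \ref{Heat} appear in \cite{HPZ,DZ,DA}. We have not seen \eqref{key} used for
this purpose.

Section 2 contains the linear estimates. Section 3 defines the solution map and bounds it in the
strong norm. Section 4 proves \eqref{key} and the contraction estimate. Sections 5 and 6 prove
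Theorems \ref{Th1} and \ref{Th2}, and the appendix checks the exponents in Corollary \ref{Cor}.

\section{Preliminaries}

\noindent
Let $\PP$ be the Leray projector, which is bounded on $L^q$ for $1<q<\infty$, and put
\[
\I f(t)=\int_0^te^{(t-s)\Delta}f(s)\dd s .
\]
Besides the $L^q$--$L^{\tilde q}$ bounds for the heat kernel and uniqueness for the heat equation in
$L^\infty_t(L^q+L^\infty)$, we use four classical facts.

\smallskip\noindent
\emph{Maximal regularity} \cite[Theorem 7.3]{LR}. For $1<m,q<\infty$, the operator $\nabla^2\I$ is
bounded on $L^m(0,T;L^q)$, uniformly in $T\le\infty$.

\smallskip\noindent
\emph{Besov spaces} \cite[Proposition 2.20 and Theorem 2.34]{BCD}. For $q\ge p$ and $m\ge r$, the
operator $\nabla^k$ maps $\BB_\ee$ into $\BB^s_{q,m}$, where $s=N/q-1+\ee-k$. For $s<0$, the norm of
$w$ in $\BB^s_{q,m}$ is equivalent to that of $t^{-s/2}\|e^{t\Delta}w\|_{L^q}$ in
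$L^m(\mathrm dt/t)$. Hence
\begin{equation}\label{free}
\|\nabla^ke^{t\Delta}W_0\|_{k+1-\ee;m,q}\le C\|W_0\|_{\BB_\ee}
\qquad\text{for admissible }(\ee,k,m,q).
\end{equation}

\noindent
\emph{The Gagliardo--Nirenberg inequality} \cite{Ni}. For $1<q<\infty$,
\begin{equation}\label{GN}
\|\nabla e\|_{L^{2q}}^2\le C\|e\|_{L^\infty}\|\nabla^2e\|_{L^q}.
\end{equation}

\noindent
\emph{Linear transport} \cite[Section II]{DL}. Let $T<\infty$ and let
$v\in L^1(0,T;L^\infty\cap W^{1,1}_{\rm loc})$ be divergence free. Then $\partial_ta+\Div(av)=0$ has
exactly one bounded weak solution with datum $a_0\in L^\infty$. It satisfies
$\|a\|_{L^\infty}\le\|a_0\|_{L^\infty}$, and $\beta(a)$ is the solution with datum $\beta(a_0)$ for
every $\beta\in C^1$.

\smallskip
H\"older's inequality holds in the spaces $K^\sigma_{m,q}$: in a product, the indices $\sigma$, $1/m$
and $1/q$ add. Multiplication by $t^{-1/2}$ raises $\sigma$ by one. Moreover,
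\begin{equation}\label{L1}
\int_0^t\|f(s)\|_{L^q}\dd s\le Ct^{1-\frac12(\sigma-\frac Nq)}\|f\|_{\sigma;m,q}
\qquad\text{if }\sigma-\frac Nq<2 .
\end{equation}

\begin{lemma}\label{Heat}
Let $1\le q_0\le q\le\tilde q\le\infty$, $1\le m\le\tilde m\le\infty$ and $\sigma-N/q_0<2$. Put
$[f]=\|f\|_{\sigma;m,q_0}+\|f\|_{\sigma;m,q}$. The following hold with $C$ independent of
$T\le\infty$.
\begin{enumerate}
\item[(i)] If $k\in\{0,1\}$ and $k+\frac Nq-\frac N{\tilde q}+\frac2m-\frac2{\tilde m}<2$, then
$\|\nabla^k\I f\|_{\sigma-2+k;\tilde m,\tilde q}\le C[f]$.
\item[(ii)] If $1<m,q<\infty$, then $\|(\partial_t\I f,\nabla^2\I f)\|_{\sigma;m,q}\le C[f]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in\{q_0,q\}$ set
\[
h_b(s)=s^{\frac12(\sigma-\frac Nb)}\|f(s)\|_{L^b},\qquad
\kappa_b(\tau)=(1-\tau)^{-\frac12(k+\frac Nb-\frac N{\tilde q})}\,\tau^{1-\frac12(\sigma-\frac Nb)} .
\]
The heat kernel bounds give
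\[
t^{\frac12(\sigma-2+k-\frac N{\tilde q})}\|\nabla^k\I f(t)\|_{L^{\tilde q}}
\le C\int_0^{t/2}\kappa_{q_0}(s/t)h_{q_0}(s)\frac{\mathrm ds}s
+C\int_{t/2}^t\kappa_q(s/t)h_q(s)\frac{\mathrm ds}s .
\]
Let $1/\nu=1+1/\tilde m-1/m$. The hypotheses say that
$\kappa_{q_0}\in L^\nu((0,\frac12),\mathrm d\tau/\tau)$ and
$\kappa_q\in L^\nu((\frac12,1),\mathrm d\tau/\tau)$. Young's inequality on the multiplicative group
$\RR_+$ gives (i).

For (ii), put $w=\I f$ and $\gamma=\frac12(\sigma-\frac Nq)-\frac1m$. Fix a smooth function $\chi$
that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Let
$\omega(t)=\chi(t/\lambda)t^\gamma$, so that $|\omega'|\le Ct^{\gamma-1}$ uniformly in $\lambda>0$.
Since $\omega w=\I(\omega f+\omega'w)$, maximal regularity yields
\[
\|\omega\nabla^2w\|_{L^m_tL^q_x}\le C\big(\|f\|_{\sigma;m,q}+\|w\|_{\sigma-2;m,q}\big).
\]
The last norm is bounded by (i). Now let $\lambda\to0$ and use $\partial_tw=\Delta w+f$.
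\end{proof}

\noindent
When we apply Lemma \ref{Heat} without naming $q_0$, we take $q_0=q$.

\begin{prop}\label{Lin}
Let $\Lambda$ be a finite set of admissible quadruples and let $\ee\in[0,1]$. There is a finite set
$J_\ee$ of pairs $(m,q)$ with $1<m,q<\infty$, containing every pair such that
$(\ee,2,m,q)\in\Lambda$, with the following property. Define
\[
\|F\|_{J_\ee}=\sum_{(m,q)\in J_\ee}\|F\|_{3-\ee;m,q},
\]
\[
\|W\|_{E_\ee}=\big\|(\partial_tW,\nabla^2W,t^{-1/2}\nabla W)\big\|_{J_\ee}
+\sum_{(k,m,q):\,(\ee,k,m,q)\in\Lambda}\|\nabla^kW\|_{k+1-\ee;m,q}.
\]
Then $\|e^{t\Delta}W_0+\I F\|_{E_\ee}\le C(\|W_0\|_{\BB_\ee}+\|F\|_{J_\ee})$.
\end{prop}

\begin{proof}
Let $(\ee,k,\tilde m,\tilde q)\in\Lambda$. Put $m=\tilde m$ and $q=\tilde q$ whenever these are
finite. Replace an infinite exponent by a finite one so large that $(\ee,2,m,q)$ is admissible and
$N/q-N/\tilde q+2/m-2/\tilde m<1$. Since $N/q<2-\ee$ and $N/p>1$, there is $q_0\in[p,q]$ with
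$1-\ee<N/q_0<2-\ee$. Let $J_\ee$ consist of all the pairs $(m,q)$ and $(m,q_0)$ so obtained. Then
\eqref{free} bounds $e^{t\Delta}W_0$, and Lemma \ref{Heat} with $\sigma=3-\ee$ bounds $\I F$.
\end{proof}

\section{The solution map}

\noindent
Fix $\ell$ as in \eqref{ell}. Choose finite exponents $M,n,Q$, in this order, such that
\begin{equation}\label{exp}
\begin{gathered}
M>2,\quad M\ge r,\quad \frac N\ell+\frac2r-\frac2M<2;\\
n\ge r,\quad \frac1n+\frac2M<1,\quad \frac N\ell+\frac2n<2;\qquad\quad
Q>N,\quad\frac1\ell+\frac1Q<1 .
\end{gathered}
\end{equation}
By \eqref{ell} we may take $M=r$ if $r>2$ and $M$ close to $2$ otherwise, and then $n$ and $Q$ large.
Define $n_1,n_2,\ell_1\in(1,\infty)$ by
\[
\frac1{n_1}=\frac1n+\frac1M,\qquad\frac1{n_2}=\frac1n+\frac2M,\qquad\frac1{\ell_1}=\frac1\ell+\frac1Q .
\]
Add to $\Lambda$ all admissible $(0,k,m,q)$ with $m\in\{r,M,n,\infty\}$ and
$q\in\{\ell,2\ell,Q,\infty\}$. From now on $\ee$ ranges over the finitely many values that occur in
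$\Lambda$, and $E_\ee$, $J_\ee$ are given by Proposition \ref{Lin}. We use a small number
$R\le1/4$ and assume $c_0\le R$. Constants depend only on $N$ and the exponents, and never on $R$,
$T$ or the data.

For a pair $z=(v,e)$ we write $V=(v,\nabla e)$. We call $z$ \emph{regular} on $(0,T)$ if
\begin{equation}\label{reg}
\Div v=0,\quad |e|\le2,\quad V\in K^1_{M,\infty}\cap K^1_{M,2\ell},\quad
\nabla V\in K^2_{M,\ell},\quad\partial_tv\in K^3_{r,\ell}.
\end{equation}
By \eqref{L1}, such a $v$ transports $a_0$ to a unique bounded function $a$. Then $\rho=1/(1+a)$
solves the same transport equation, and $|1-\rho|\le2R$. Set
\[
f=\partial_tv-\rho\big(\partial_tv+v\cdot\nabla v+S(e)\big),\qquad g=-v\cdot\nabla e+|\nabla e|^2e .
\]
By \eqref{reg} and \eqref{L1}, both belong to $L^1_tL^\ell_x$ on bounded intervals. We define
\[
\Phi z=z^0+(\I\PP f,\,\I g),\qquad z^0=(e^{t\Delta}u_0,\,e^{t\Delta}d_0).
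\]
The weak norm is
\[
\|z\|_{\rm w}=\|V\|_{1;n,\ell}+\|e\|_{0;n,\ell}+\|\nabla^2e\|_{2;n_1,\ell}.
\]
Since $\ell<N$ and $2/n_1-2/n=2/M<1$, Lemma \ref{Heat} gives, for any $F$ and $h$,
\begin{equation}\label{weak}
\|\I F\|_{1;n,\ell}\le C\|F\|_{3;r,\ell},\qquad \|(0,\I h)\|_{\rm w}\le C\|h\|_{2;n_1,\ell}.
\end{equation}
Let $\Bb$ be the set of pairs on $(0,\infty)$ such that
\[
\Div v=0,\qquad|e|\le2,\qquad\|V\|_{E_0}\le R,\qquad\|z-z^0\|_{\rm w}<\infty .
\]
Every $z\in\Bb$ is regular and satisfies
\begin{equation}\label{pointwise}
|V|\le Rt^{-1/2},\qquad|\nabla V|\le Rt^{-1}.
\end{equation}

\begin{prop}\label{Ball}
If $R$ is small and $c_0$ is small in terms of $R$, then $z^0\in\Bb$ and $\Phi(\Bb)\subset\Bb$.
Moreover, for $z\in\Bb$ and $(u,d)=\Phi z$,
\begin{equation}\label{strong}
\|(f,\nabla g)\|_{J_\ee}\le CR\|V\|_{E_\ee},\qquad
\|U\|_{E_\ee}\le C_1\|U_0\|_{\BB_\ee}+\tfrac12\|V\|_{E_\ee}.
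\end{equation}
\end{prop}

\begin{proof}
We have $|f|\le2R|\partial_tv|+C|V||\nabla V|$ and $|\nabla g|\le C|V||\nabla V|+|\nabla e|^3$. By
\eqref{GN} and \eqref{pointwise}, for $(m,q)\in J_\ee$,
\[
\|(f,\nabla g)(t)\|_{L^q}\le CR\big(\|\partial_tV(t)\|_{L^q}+t^{-1/2}\|\nabla V(t)\|_{L^q}\big).
\]
This is the first bound in \eqref{strong}. Since $U=e^{t\Delta}U_0+\I(\PP f,\nabla g)$, Proposition
\ref{Lin} gives the second for small $R$. If $c_0\le R/(2C_1)$, then $\|U\|_{E_0}\le R$, and likewise
$z^0\in\Bb$.

Next, $|g|\le C|V|^2$ and $\|V\|_{1;m,2\ell}\le R$ for $m\in\{M,n,\infty\}$. Hence
\begin{equation}\label{gbound}
\|g\|_{2;m,\ell}\le C\big\||V|^2\big\|_{2;m,\ell}\le CR^2\qquad\text{for }m\in\{n,n_1\}.
\end{equation}
As $N/\ell+2/n<2$, Lemma \ref{Heat}(i) gives $\|\I g\|_{0;\infty,\infty}\le CR^2$. Therefore
$|d|\le1+CR^2\le2$. Finally, $\|\Phi z-z^0\|_{\rm w}<\infty$ by \eqref{weak}, \eqref{gbound} and
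$(r,\ell)\in J_0$.
\end{proof}

\section{The contraction estimate}

\noindent
In this section $z_2\in\Bb$, while $z_1$ is a regular pair on $(0,T)$ with
\begin{equation}\label{hyp}
\|V_1\|_{1;M,\infty}\le2R,\qquad\|z_1-z_2\|_{\rm w}<\infty .
\end{equation}
All norms are taken on $(0,T)$, where $T\le\infty$. We write $\delta z=z_1-z_2$,
$\delta\rho=\rho_1-\rho_2$, and so on. The operator $D=\partial_t+v_2\cdot\nabla$ acts on rough
functions by $Dh=\partial_th+\partial_j(v_2^jh)$.

\begin{lemma}\label{Xi}
There is a vector field $\xi$ on $(0,T)\times\RR^N$ such that
\begin{equation}\label{xi}
\Div\xi=\delta\rho,\qquad D\xi=\xi\cdot\nabla v_2-\rho_1\delta v,\qquad
\|\xi\|_{-1;n,\ell}+\|\xi\|_{-1;\infty,\ell}\le C\|\delta v\|_{1;n,\ell}.
\end{equation}
Moreover, identity \eqref{key} holds in the sense of distributions.
\end{lemma}

\begin{proof}
For $s,t>0$ let $X_{t,s}$ be the flow of $v_2$ from time $s$ to time $t$. By \eqref{pointwise} it is
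bi-Lipschitz and preserves measure. Its Jacobian matrix satisfies $|X'_{t,s}|\le(t/s)^R$ in operator
norm for $s\le t$. Define
\[
\xi(t)=-\int_0^t\big[X'_{t,s}\,(\rho_1\delta v)(s)\big]\circ X_{s,t}\dd s .
\]
Differentiation along the flow gives the equation for $D\xi$. With
$h(s)=s^{\frac12(1-\frac N\ell)}\|\delta v(s)\|_{L^\ell}$ we have
\[
t^{-\frac12(1+\frac N\ell)}\|\xi(t)\|_{L^\ell}
\le C\int_0^t\Big(\frac st\Big)^{\frac12(1+\frac N\ell)-R}h(s)\frac{\mathrm ds}s .
\]
The exponent of $s/t$ is positive, so Young's inequality gives the bound in \eqref{xi}.

To compute $\Div\xi$, fix $t$ and $\varphi\in C_c^\infty(\RR^N)$, and put
$\psi(s)=\varphi\circ X_{t,s}$. For $s>0$ this function is locally Lipschitz, has compact support in
space, and solves $D\psi=0$. We test $D\delta\rho=-\Div(\rho_1\delta v)$ against it, using the
weak-$*$ continuous representative of $\delta\rho$. For $0<\tau<t$ we get
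\[
\int\delta\rho(t)\varphi\dd x=\int\delta\rho(\tau)\psi(\tau)\dd x
+\int_\tau^t\!\!\int\rho_1\delta v\cdot\nabla\psi\dd x\dd s .
\]
The densities have the same datum, so $\delta\rho(\tau)=-\Div\int_0^\tau(\rho_1v_1-\rho_2v_2)\dd s$.
By \eqref{L1}, the first term on the right is therefore at most
$C\tau^{1/2}(t/\tau)^R\|\nabla\varphi\|_{L^1}$, which tends to $0$ with $\tau$. The second term tends
to $-\int\xi(t)\cdot\nabla\varphi\dd x$, by the chain rule and the invariance of measure. Thus
$\Div\xi=\delta\rho$.

For a smooth vector field $w$, the two equations in \eqref{xi} give
\begin{align*}
\partial_j(\xi^jDw)&=\delta\rho\,Dw+\xi^jD\partial_jw+(\xi\cdot\nabla v_2)\cdot\nabla w,\\
D(\xi\cdot\nabla w)&=\xi^jD\partial_jw+(\xi\cdot\nabla v_2)\cdot\nabla w-\rho_1\delta v\cdot\nabla w .
\end{align*}
Subtracting, we find
\[
\partial_j(\xi^jDw)-D(\xi\cdot\nabla w)=\delta\rho\,Dw+\rho_1\delta v\cdot\nabla w .
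\]
Only first derivatives of $w$ enter the products here. Let $w$ run through mollifications of $v_2$.
Locally in $t>0$, these derivatives converge in $L^n_tL^Q_x$, while $\xi$ and $\delta v$ lie in
$L^n_tL^\ell_x$ and $v_2$ is bounded. Since $n>2$ and $1/\ell+1/Q<1$, we can pass to the limit and
obtain \eqref{key}.
\end{proof}

\begin{prop}\label{Contr}
If $R$ is small, then \eqref{hyp} implies
$\|\Phi z_1-\Phi z_2\|_{\rm w}\le\frac12\|z_1-z_2\|_{\rm w}$.
\end{prop}

\begin{proof}
\emph{The director.} We have
\begin{equation}\label{dg}
|\delta g|\le C(|V_1|+|V_2|)|\delta V|+|V_2|^2|\delta e| .
\end{equation}
By \eqref{hyp} and \eqref{pointwise}, it follows that
$\|\delta g\|_{2;n_1,\ell}\le CR\|\delta z\|_{\rm w}$. Then \eqref{weak} gives
$\|(0,\I\delta g)\|_{\rm w}\le CR\|\delta z\|_{\rm w}$.

\smallskip\noindent
\emph{The velocity.} Write $S_i=S(e_i)$. The transport equation for $\rho_1$ and identity \eqref{key}
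give
\begin{align*}
\rho_1(\partial_tv_1+v_1\cdot\nabla v_1)-\rho_2Dv_2
&=\rho_1(\partial_t+v_1\cdot\nabla)\delta v+\rho_1\delta v\cdot\nabla v_2+\delta\rho\,Dv_2\\
&=\partial_t(\rho_1\delta v)+\partial_j(\rho_1v_1^j\delta v)+\partial_j(\xi^jDv_2)-D(\xi\cdot\nabla v_2).
\end{align*}
Also, $\rho_1S_1-\rho_2S_2=\rho_1\delta S+\partial_j(\xi^jS_2)-\xi\cdot\nabla S_2$. These product
rules are justified by mollifying $\delta v$ and $S_2$. Indeed, locally in $t>0$ we have
$v_1\in L^2_tL^\infty_x$, $\nabla\delta v\in L^2_tL^\ell_x$, $\partial_t\delta v\in L^1_tL^\ell_x$ and
$S_2\in L^n_tW^{1,Q}_x$. Consequently
\begin{equation}\label{df}
\delta f=\partial_tA+\partial_jG^j+H,
\end{equation}
where
\begin{align*}
A&=(1-\rho_1)\delta v+\xi\cdot\nabla v_2,\\
G^j&=-\rho_1v_1^j\delta v+v_2^j\,\xi\cdot\nabla v_2-\xi^j(Dv_2+S_2),\\
H&=-\rho_1\delta S+\xi\cdot\nabla S_2 .
\end{align*}
Put $\Theta=|\partial_tV_2|+|\nabla^2V_2|+t^{-1/2}|\nabla V_2|$. Since $(n,Q)\in J_0$, we have
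$\|\Theta\|_{3;n,Q}\le CR$. The force $S(e)$ is bilinear in $\nabla e$ and $\nabla^2e$, so
\eqref{pointwise} gives
\begin{align*}
|A|&\le CR\big(|\delta v|+t^{-1}|\xi|\big),\\
|G|&\le C\big(|V_1||\delta v|+\Theta|\xi|\big),\\
|H|&\le C\big(|V_1||\nabla^2\delta e|+Rt^{-1}|\nabla\delta e|+t^{-1/2}\Theta|\xi|\big).
\end{align*}
By H\"older's inequality, \eqref{hyp} and \eqref{xi},
\begin{equation}\label{spaces}
A\in K^1_{n,\ell},\qquad G\in K^2_{n_1,\ell}+K^2_{n,\ell_1},\qquad
H\in K^3_{n_2,\ell}+K^3_{n,\ell}+K^3_{n,\ell_1},
\end{equation}
with all norms at most $CR\|\delta z\|_{\rm w}$.

Identity \eqref{df} produces no boundary term at $t=0$. To see this, multiply it by the cutoff
$\chi(t/\lambda)$ from Lemma \ref{Heat}. By \eqref{L1}, the functions $\delta f$, $A/t$, $G$ and $H$
are integrable near $t=0$ with values in $L^\ell+L^{\ell_1}$. In particular, the error
$\lambda^{-1}\chi'(t/\lambda)A$ tends to $0$ in $L^1_tL^\ell_x$. So \eqref{df} holds for the
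extensions by zero to $t<0$. As $\I\PP$ commutes with space-time mollification and with derivatives,
\[
\I\PP\delta f=\partial_t\I\PP A+\partial_j\I\PP G^j+\I\PP H .
\]
We now apply Lemma \ref{Heat} to each space in \eqref{spaces}, with target $K^1_{n,\ell}$. The
condition on $\sigma$ holds because $\sigma\le3$ and $\ell_1<\ell<N$. Part (ii) handles $A$. Part (i)
handles $G$ because $1+2/M<2$ and $1+N/Q<2$, and it handles $H$ because $4/M<2$ and $N/Q<2$. Hence
$\|\I\PP\delta f\|_{1;n,\ell}\le CR\|\delta z\|_{\rm w}$, and it remains to take $R$ small.
\end{proof}

\section{Existence of a global solution}

\begin{proof}[Proof of Theorem \ref{Th1}]
Convergence in the weak norm implies convergence in distributions. Under such convergence the norms
$E_\ee$ are lower semicontinuous, since they are sums of weighted $L^m_tL^q_x$ norms with $m,q>1$.
Hence $\Bb$ is complete for the distance $\|z_1-z_2\|_{\rm w}$. By Propositions \ref{Ball} and
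\ref{Contr}, the map $\Phi$ is a contraction of $\Bb$. The iterates $\Phi^iz^0$ therefore converge to
a fixed point $(u,d)\in\Bb$.

Suppose that $U_0\in\BB_\ee$. By \eqref{strong} and induction, the $E_\ee$ norm of every iterate is
at most $2C_1\|U_0\|_{\BB_\ee}$. The limit inherits this bound, which proves \eqref{main} and the
estimate for $\partial_tU$.

Let $a$ be transported by $u$, and set $\nabla\Pi=(\mathrm{Id}-\PP)f$. The estimate for $\nabla\Pi$
follows from \eqref{strong}. The fixed point satisfies
\[
\partial_tu-\Delta u+\nabla\Pi=f,\qquad\partial_td-\Delta d=g,
\]
with data $(u_0,d_0)$. By the definitions of $f$ and $g$, these are the second and third equations
of \eqref{EL}. The required local integrability follows from \eqref{L1}.

It remains to check that $|d|=1$. The function $\theta=|d|^2-1$ is bounded, tends to $0$ in
$L^1_{\rm loc}$ as $t\to0$, and solves
\[
\partial_t\theta-\Delta\theta=h:=-u\cdot\nabla\theta+2|\nabla d|^2\theta .
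\]
Since $|h|\le C|U|^2$, estimate \eqref{gbound} gives $h\in K^2_{n,\ell}$. Thus $\theta=\I h$, and by
Lemma \ref{Heat} the quantity $Y=\|\theta\|_{0;n,\ell}+\|\nabla\theta\|_{1;n,\ell}$ is finite. The
same lemma and \eqref{pointwise} give $Y\le C\|h\|_{2;n,\ell}\le CRY$. For small $R$ this forces
$\theta=0$.
\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{Th2}]
Let $z_2\in\Bb$ be the fixed point just constructed. It satisfies \eqref{class}, by
\eqref{pointwise} and $(r,\ell)\in J_0$. Let $(a_1,u_1,d_1,\nabla\Pi_1)$ be any weak solution with the
same data that satisfies \eqref{class}. Put $z_1=(u_1,d_1)$ and fix $T<\infty$.

\smallskip\noindent
\emph{The pair $z_1$ is regular and $\Phi z_1=z_1$.}
From $|d_1|=1$ we get $|\nabla d_1|^2=-d_1\cdot\Delta d_1$, hence $|\nabla g_1|\le C|U_1||\nabla U_1|$.
The equations and \eqref{class} then show that $\partial_tU_1$ and $F_1=(\partial_t-\Delta)U_1$ lie in
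$K^3_{r,\ell}\subset L^1(0,T;L^\ell)$. So does $\partial_te^{t\Delta}U_0$, by \eqref{free}. Thus
$U_1-e^{t\Delta}U_0$ is continuous with values in $L^\ell$ and vanishes at $t=0$. It follows that
\[
U_1=e^{t\Delta}U_0+\I F_1 .
\]
We have $1+2/r-2/M<N/\ell+2/r-2/M<2$ by \eqref{exp}. So \eqref{free} and Lemma \ref{Heat}(i) give
\eqref{reg} for $z_1$. In particular $a_1$ is the unique bounded solution of its transport equation.

The momentum equation now reads $f_1=(\partial_t-\Delta)u_1+\nabla\Pi_1$, so that
$\PP f_1=(\partial_t-\Delta)u_1$. Also $d_1=e^{t\Delta}d_0+\I g_1$, because $d_1$ is bounded and
$g_1\in L^1(0,T;L^\ell)$. Hence $\Phi z_1=z_1$.

\smallskip\noindent
\emph{The distance from $z_1$ to $z_2$ is finite.}
By \eqref{weak}, $\delta U=\I\delta F$ belongs to $K^1_{n,\ell}$. Using \eqref{dg}, \eqref{gbound} and
$|\delta d|\le2$, we get $\delta g\in K^2_{n_1,\ell}$. Since $\delta d=\I\delta g$, a second use of
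\eqref{weak} gives $\|\delta z\|_{\rm w}<\infty$ on $(0,T)$.

\smallskip\noindent
\emph{Conclusion.}
Let $T_0\ge0$ be the largest time such that $z_1=z_2$ on $(0,T_0)$, and suppose that $T_0<\infty$. On
$(0,T_0)$ we have $\|U_1\|_{1;M,\infty}\le R$. Since $M<\infty$, this norm is at most $2R$ on $(0,T)$
for some $T>T_0$. Proposition \ref{Contr} then gives
$\|\delta z\|_{\rm w}\le\frac12\|\delta z\|_{\rm w}$ on $(0,T)$, so $\delta z=0$ there. This
contradicts the choice of $T_0$. Hence $z_1=z_2$ for all times. The transport equation determines
$a$, and the momentum equation determines $\nabla\Pi$.
\end{proof}

\appendix
\section{The exponents in De Anna's spaces}

\begin{proof}[Proof of Corollary \ref{Cor}]
For the estimates, we check that each norm comes from an admissible quadruple. All the time
exponents are at least $r$, so only the conditions on $q$ need attention.

(a) Every norm has $N/q+2/m=k+1$ with $m<\infty$. Moreover $q\ge q_*\ge p$ and $N/q_*=3-2/r<2$.
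Thus all the quadruples are admissible with $\ee=0$.

(b) Every space exponent exceeds $N$. The norms with $k\ge1$ have $N/q+2/m=k+1-\ee$ and
$N/q<1\le2-\ee$, so they are admissible. The norm of $\nabla d$ is that of
$K^{1-\ee/3}_{3r,3q_\ee}$, and $(\ee/3,0,3r,3q_\ee)$ is admissible. This norm is therefore finite,
because $\BB_0\cap\BB_\ee\subset\BB_{\ee/3}$. Now $|g|\le C\eta t^{-1/2}|\nabla d|$, so \eqref{free}
and Lemma \ref{Heat}(i) give
\[
\|\nabla d\|_{1-\ee/3;3r,3q_\ee}\le C\|\nabla d_0\|_{\BB_{\ee/3}}+C\eta\|\nabla d\|_{1-\ee/3;3r,3q_\ee}.
\]
The last term is absorbed when $c_0$ is small.

(c) The exponents $p_1$, $p_2$ and $p_3/2$ are at least $p$ and exceed $N/2$. The exponents $p_3$ and
$3p_1$ exceed $N$.

(d) We have $q_1,q_2>N$ and $N/q_3<1-\ee$. Also $N/(3q_1)<1/3<1-\ee$, since $\ee\le1/2$.

\smallskip
For uniqueness we verify \eqref{class}; call its left side $Z$. In $\Y_r$, H\"older's inequality
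gives $Z\in K^3_{r,p_1}$. The choice $\ell=p_1$ satisfies \eqref{ell}, because
$N/p_1<2-1/r<\min\{2,3-2/r\}$.

In $\X_r\cap\X_r^\ee$, H\"older's inequality gives $Z\in L^r_tL_x^{q_*}\cap L^r_tL_x^{q_\ee}$, where
$q_*<N<q_\ee$. Any $\ell\in(q_*,N)$ satisfies \eqref{ell}, and $Z\in L^r_tL^\ell_x$ by interpolation.
Since $3-N/\ell>2/r$, this space is contained in $K^3_{r,\ell}$ on bounded intervals.
\end{proof}

\begin{remark}\label{Rem}
We justify the two corrections mentioned after Corollary \ref{Cor}.

In (b), rescale a solution parabolically by $\lambda=2^{-j}\to0$. This preserves $\eta$ and multiplies
$\|\nabla d\|_{L^{3r}_tL_x^{3q_\ee}}$ by $\lambda^{\ee/3}$. The sum
$\|U_0\|_{\BB_\ee}+\|\nabla d_0\|_{\BB_{2\ee/3}}$ becomes $O(\lambda^{2\ee/3})$. So this sum cannot
control that norm with a uniform constant unless $\nabla d=0$.

In (c), take $a_0=0$, a constant $d_0$ and the velocity $\lambda u_0$, and let $\lambda\to0$. The
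nonlinear term is $O(\lambda^2)$, so the estimate in $\Y_r$ would imply
$\|\nabla e^{t\Delta}u_0\|_{2;\infty,p_3/2}\le C\|u_0\|_{\BB_0}$. Let $u_0$ be a sum of $j$ widely
separated translates of a nonzero divergence-free Schwartz field with spectrum in an annulus. The
left side is then at least $cj^{2/p_3}$ and the right side is at most $Cj^{1/p}$. Hence $p_3\ge2p$.
\end{remark}

\end{document}
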